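\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\fr{\mathfrak{r}}
\def\fs{\mathfrak{s}}
\def\bd{\boldsymbol{d}}
\def\bh{\boldsymbol{h}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\Res}{Res}

\title{Regular sequences in buildings of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a sequence in a building of any Coxeter type follows a geodesic ray if and only if its steps are small and its retraction to an apartment follows a geodesic ray. The error has the same order on both sides, and we determine all sublinear error terms for which this holds. This extends the theorem of Parkinson and Woess for irreducible affine buildings and error $o(n)$. We give applications to random walks.
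\end{abstract}

\section*{Introduction}

Kaimanovich \cite{K} recast Oseledets' Multiplicative Ergodic Theorem as a statement about geodesics. Call a sequence $(x_n)_{n\geq0}$ in a $\mathrm{CAT}(0)$ space \textit{regular} if
$$
d\bigl(x_n,\fr(n)\bigr)=o(n)
$$
for some geodesic ray $\fr$ of constant speed. Kaimanovich showed that, in a symmetric space of noncompact type, regularity of a sequence with steps $o(n)$ can be read off from either its Cartan or its Iwasawa projection. Karlsson and Margulis \cite{KM} proved that orbits of integrable ergodic cocycles are regular in every complete $\mathrm{CAT}(0)$ space, but this gives no test for an individual sequence. Parkinson and Woess \cite[Theorem~3.2]{PW} found such a test for irreducible affine buildings, using the vector distance and the vector Busemann function.

Both of these coordinates come from retractions onto an apartment, and retractions exist in every building. In Theorem~\ref{thm:main} we prove the characterisation for the Davis realisation of an \textit{arbitrary building of finite rank}, and for a retraction centred at any chamber or at any limit of chambers. No thickness, local finiteness or group action is assumed. Moreover $o(n)$ may be replaced throughout by $O(f(n))$, where $f\geq1$ is \textit{any concave sublinear function}. For instance, a sequence with bounded steps stays at bounded distance from a ray as soon as its retraction does. (A horocycle shows that the analogue in the hyperbolic plane is false.) Theorem~\ref{thm:sharp} shows that, up to bounded factors, there are no other admissible sublinear error terms. Theorem~\ref{thm:nondiscrete} gives the same characterisation in non-discrete affine buildings. Its proof also yields a uniform estimate for finite sequences, and Proposition~\ref{prop:nonuniform} shows that no such uniformity holds in general type.

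We know of no earlier version of the criterion for general type, or with these error terms in affine type. Related results are the Morse Lemma of Kapovich, Leeb and Porti \cite{KLP}, and its sublinear version for symmetric spaces due to Wen \cite{Wen}. These place a path near a Weyl cone, under hypotheses on the relative positions of pairs of its points. Outside affine type, Gilch, M\"uller and Parkinson \cite{GMP} prove limit theorems for isotropic walks on Fuchsian buildings. Preimages of bounded sets under retractions were controlled by Lang and Schlichenmaier \cite{LS} and by Dymara and Schick \cite{DS}, and this is close to the case of speed zero below.

Our method is to construct a minimal gallery in the model apartment which runs near the retracted sequence, on the side facing the centre of the retraction. Such a gallery lifts exactly to the building. The lifting adapts \cite[Lemma~3.3]{PW}. The construction rests on the Grid Lemma of Caprace and Przytycki, which Caprace and Marquis \cite[Proposition~2.10]{CM} applied in a similar way to translation axes. In the converse direction we use the bound on folds due to Chen and Hu \cite{CH}.

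Section~\ref{sec:cox} contains the geometry of Coxeter groups that we need, and Section~\ref{sec:build} introduces buildings and their Busemann functions. The main theorem, its sharpness and its non-discrete version are in Section~\ref{sec:main}. Section~\ref{sec:app} treats random walks.

\section{Coxeter groups and the Davis complex}\label{sec:cox}

Throughout, $(W,S)$ is a Coxeter system with $S$ finite and length function $\ell$. The letters $C,C_1$ denote constants depending only on $(W,S)$, and $C$ may change from line to line.

A \textit{ray} is a map $\gamma$ on $[0,\infty)$ with $d(\gamma(s),\gamma(t))=a|s-t|$ for some $a\geq0$. Two rays are \textit{parallel} if their distance at equal times is bounded. In a complete $\mathrm{CAT}(0)$ space, each point is the origin of a unique ray parallel to a given one. The distance between two rays, and the distance from a ray to a closed convex set, are convex functions of time \cite{BH}. A nonnegative convex function on $[0,\infty)$ either is nonincreasing or eventually grows at least linearly.

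\subsection{Walls and parabolic subgroups}

Our references are \cite{AB,Davis}. The \textit{Davis complex} $\Sigma$ is a proper $\mathrm{CAT}(0)$ complex with vertex set $W$. Its cells are Euclidean Coxeter polytopes with edges of length~$1$, one for each finite coset $wW_J$. Every coset $wW_J$ spans a convex subcomplex, which is the metric product of the Davis complexes of the irreducible factors of $W_J$.

We call the elements of $W$ \textit{chambers}. Each $w$ is the centre of a closed Davis chamber $|w|$, whose diameter we denote by $D$. For $x\in\Sigma$, the chambers with $x\in|w|$ form a finite residue $\Res(x)$. If $W$ is irreducible affine then $\Sigma$ is Euclidean space and the $|w|$ are the alcoves.

A \textit{wall} $H$ is the fixed set of a reflection $s_H$, and $d(x,H)=\frac12d(x,s_Hx)$. The walls form a locally finite family. Each bounds two closed convex \textit{half-spaces}, and each chamber lies in exactly one of them. Two walls \textit{cross} if all four intersections of their half-spaces contain chambers. A wall through $x$ never separates a chamber from its projection onto $\Res(x)$. Hence:
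\begin{enumerate}
\item[(P)] The projection of $e\in W$ onto $\Res(x)$ is within distance $D$ of $x$, and lies in every half-space containing both $x$ and $e$.
\end{enumerate}

A \textit{parabolic subgroup} is a conjugate of some $W_J$, and its rank is $|J|$. Intersections of parabolic subgroups are parabolic, and a proper inclusion increases the rank. We say that $H$ \textit{belongs to} a subgroup if $s_H$ does. The \textit{closure} $\Pc(\mathcal{H})$ of a set of walls is the smallest parabolic subgroup to which they all belong. A \textit{chain} is a sequence of walls bounding strictly nested half-spaces. We use the following known results.
\begin{enumerate}
\item[(W1)] Sets of pairwise crossing walls have bounded size (\cite{NR}; also \cite[Theorem~1.5]{CH}).
\item[(W2)] If $Q$ is an infinite irreducible parabolic subgroup, then its centraliser $Z(Q)$ and its normaliser are parabolic, and the normaliser is $Q\times Z(Q)$ (Deodhar, Krammer; see \cite[Lemma~2.1]{CM}).
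\item[(W3)] (Grid Lemma, \cite[Lemma~2.8]{CM}.) There is $N$ with the following property. Take two finite chains, each of more than $2N+1$ walls, such that every wall of one crosses every wall of the other. Then either they have the same closure, and it is irreducible affine, or their closures centralise each other once $N$ walls are deleted from both ends of each chain.
\item[(W4)] (\cite[Theorems~1.4 and~1.5]{CH}.) There is $N'$ with the following property. Let $s_1\cdots s_k$ be reduced, and let $w_0,\ldots,w_k\in W$ satisfy $w_i\in\{w_{i-1},w_{i-1}s_i\}$, where $w_i=w_{i-1}$ only if $\ell(w_{i-1}s_i)<\ell(w_{i-1})$. Then $w_i=w_{i-1}$ for at most $N'$ indices $i$.
\end{enumerate}

\subsection{Intersections of half-spaces}

A family of half-spaces is \textit{consistent} if any finitely many of them have a common chamber. The next lemma is a version of Hoffman's error bound for linear inequalities \cite{Hoffman}.

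\begin{lemma}\label{lem:hoffman}
Let $\cK$ be a consistent family and let $x\in\Sigma$. If $d(x,K)\leq r$ for all $K\in\cK$, then $\bigcap\cK$ contains a chamber within distance $Cr+D$ of $x$.
\end{lemma}

\begin{proof}
A ball contains finitely many chambers, so we may assume that $\cK$ is finite. Let $p$ be the point of $\bigcap\cK$ nearest to $x$. By (P) it suffices to show that $d(x,p)\leq Cr$. Assume $p\neq x$.

Let $\tau$ be the smallest cell containing $p$, and let $\sigma\supseteq\tau$ be a cell containing an initial piece $\eps\mapsto p+\eps v$ of $[p,x]$, with $\|v\|=1$. A reflection fixing $p$ stabilises $\tau$ and $\sigma$, and acts on $\sigma$ as a Euclidean reflection whose normal is parallel to $\tau$. Let $K_i$ be the members of $\cK$ whose walls contain $p$, and let $n_i$ be their inner unit normals in $\sigma$. Put
$$
T=\{y\mid\langle y,n_i\rangle\geq0\text{ for all }i\},
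$$
and let $u$ be the point of $T$ nearest to $v$. Then $u-v$ lies in the span of the $n_i$, so it is parallel to $\tau$. Hence $p+\eps u\in\sigma\cap\bigcap\cK$ for small $\eps>0$. But $p$ is also the point of $\bigcap\cK$ nearest to $p+\eps v$. Thus $\|v-u\|\geq\|v\|$, and so $u=0$.

The unit vectors whose nearest point in $T$ is $0$ form a compact set disjoint from $T$. Up to isometry there are finitely many configurations $\{n_i\}$. Therefore $\langle v,n_i\rangle\leq-1/C$ for some $i$, and so $d(p+\eps v,K_i)\geq\eps/C$. Convexity along $[p,x]$ gives $r\geq d(x,K_i)\geq d(x,p)/C$.
\end{proof}

\begin{defn}
An \textit{orientation} of $\Sigma$ is a consistent choice of one \textit{positive} half-space $H^+$ for each wall $H$. The other half-space is denoted by $H^-$. For chambers $u,w$ we write $u\preceq w$ if every positive half-space containing $w$ contains $u$.
\end{defn}

Thus the lower bounds of a set $Y\subseteq W$ are the chambers lying in every positive half-space that meets $Y$.

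\begin{lemma}\label{lem:meet}
Suppose that $Y\subseteq W$ contains a chamber $y$ with $d(x,y)\leq r$, and that $d(x,H^+)\leq r$ whenever $H^+$ meets $Y$. Then $Y$ has a greatest lower bound $\bigwedge Y$, and $d(x,\bigwedge Y)\leq C(r+1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hoffman}, $Y$ has a lower bound $z$ with $d(x,z)\leq Cr+D$. The same lemma shows that any two chambers have a common lower bound.

Let $e$ be a lower bound of $Y$. The weak order based at $e$ compares chambers by inclusion of the sets of walls separating them from $e$. It is a complete meet-semilattice \cite[Theorem~3.2.1]{BB}. The set $\{w\mid e\preceq w\}$ is a lower ideal for this order, and on this set the two orders agree. So among the lower bounds of $Y$ lying above $e$ there is a greatest one, $m_e$. If $e'\preceq e$ then $e\preceq m_{e'}$, whence $m_{e'}=m_e$. Thus $m_e$ is independent of $e$, and is the greatest lower bound.

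Finally, $z\preceq\bigwedge Y\preceq y$ places $\bigwedge Y$ on a minimal gallery from $z$ to $y$. The estimate follows because $d$ is bi-Lipschitz equivalent to the word metric on $W$.
\end{proof}

\subsection{The walls along a ray}

Fix an orientation and a ray $\gamma$ in $\Sigma$. Call a wall $H$ \textit{near} if $d(\gamma(t),H^+)$ is bounded, and \textit{far} otherwise. For a chamber $v$ let $\gamma_v$ be the ray from $v$ parallel to $\gamma$, and put
$$
\cA(v)=\{H\text{ near}\mid v\in H^-\},\quad
\cB(v)=\{H\text{ far}\mid v\in H^+\},\quad
\cE(v)=\{H\text{ far}\mid v\in H^-\}.
$$

\begin{lemma}\label{lem:escape}
For each $v$ there are $\eps,t_0>0$ such that $d(\gamma_v(t),H^+)\geq\eps t$ for all $H\in\cE(v)$ and all $t\geq t_0$.
\end{lemma}

\begin{proof}
Only finitely many walls separate $v$ from a given chamber. So each member of the family $\{H^+\mid H\in\cE(v)\}$ lies in a maximal one. Two distinct maximal members share a chamber, miss $v$, and are not nested, so their walls cross. By (W1) there are finitely many maximal members, and the distance from $\gamma_v(t)$ to each of them eventually grows linearly.
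\end{proof}

The next result says that walls of the other two classes can be separated into different direct factors, except inside affine factors.

\begin{prop}\label{prop:split}
There are $v\in W$ and $J\subseteq S$ such that, with $P=vW_Jv^{-1}$:
\begin{enumerate}
\item[\rm (i)] every wall in $\cA(v)\cup\cB(v)$ belongs to $P$, and $\gamma_v$ lies in the subcomplex spanned by $vW_J$;
\item[\rm (ii)] an irreducible factor of $P$ containing walls of both $\cA(v)$ and $\cB(v)$ is affine.
\end{enumerate}
\end{prop}

\begin{proof}
Put $H^*=H^+$ if $H$ is near and $H^*=H^-$ if $H$ is far. For every chamber $e$ the convex function $d(\gamma_e(t),H^*)$ is bounded. Hence
\begin{equation}\label{eq:stay}
e\in H^*\quad\Longrightarrow\quad\gamma_e\subseteq H^*.
\end{equation}
The half-spaces $H^*$ are consistent. Indeed, given finitely many walls, take $e$ on the positive side of all of them, and apply (P) to $e$ and $\gamma_e(t)$ with $t$ large.

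Let $N(v)=\{H\mid v\notin H^*\}=\cA(v)\cup\cB(v)$. For a finite set $F\subseteq N(v)$, apply Lemma~\ref{lem:hoffman} to the point $v$ and the family $\{H^*\mid H\notin N(v)\setminus F\}$. This gives a chamber $u$ with
\begin{equation}\label{eq:remove}
N(u)\subseteq N(v)\setminus F.
\end{equation}
Choose $v$ so that $P=\Pc(N(v))$ has least possible rank. By (\ref{eq:remove}), every cofinite subset of $N(v)$ has closure $P$. We may also replace $v$ by any such $u$. This preserves $P$ and shrinks $\cA(v)$ and $\cB(v)$. So we may assume that each irreducible factor of $P$ contains either no walls or infinitely many walls of $\cA(v)$, and likewise for $\cB(v)$.

\smallskip
(i) Let $J=\{s\in S\mid vsv^{-1}\in P\}$. If all walls separating a chamber $u$ from $v$ belong to $P$, then induction along a minimal gallery gives $u\in vW_J$. This applies to the chambers $u$ in (\ref{eq:remove}). So each wall of $N(v)$ separates two chambers of $vW_J$, and hence $P=vW_Jv^{-1}$. By (\ref{eq:stay}) and (P), it also applies to the projection of $v$ onto $\Res(\gamma_v(t))$. Thus $\gamma_v$ stays within distance $D$ of the convex subcomplex spanned by $vW_J$. Since it starts in this subcomplex, it remains there.

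\smallskip
(ii) We first show that each $H\in\cB(v)$ crosses all but finitely many $L\in\cA(v)$. Choose $t$ with $\gamma_v(t)\in H$. All but finitely many $L$ miss $\gamma_v([0,t])$. For these, $L^-$ contains $\Res(\gamma_v(t))$, which has chambers on both sides of $H$. Also $L^+\cap H^+$ and $L^+\cap H^-=L^*\cap H^*$ contain chambers by consistency. So $L$ crosses $H$.

Let $P_1$ be an irreducible factor of $P$. Let $\cA_1$ and $\cB_1$ be the sets of walls of $\cA(v)$ and $\cB(v)$ belonging to $P_1$, and suppose that both are infinite. Each reflection of $P$ lies in a single factor, so every cofinite subset of $\cA_1\cup\cB_1$ has closure $P_1$.

Two half-spaces $H^*$ with $H\in N(v)$ share a chamber and miss $v$, so they are nested or their walls cross. By (W1) and Dilworth's theorem, $\cA_1$ and $\cB_1$ are finite unions of chains. Each such half-space lies in only finitely many others, so the infinite chains are decreasing sequences. Discard finitely many walls, so that every chain is infinite and has the same closure as each of its tails. Let $A_1,\ldots,A_p$ and $B_1,\ldots,B_q$ be the closures of the chains in $\cA_1$ and $\cB_1$. They are infinite and irreducible, since any two reflections of a chain generate an infinite dihedral group. The smallest parabolic subgroup containing all of them is $P_1$.

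Fix $i,j$. Choose a finite segment of the $j$th chain of $\cB_1$ which still has closure $B_j$ when $N$ walls are deleted from both ends. Then choose such a segment for $A_i$, so far along its chain that all its walls cross all walls of the first segment. By (W3), either $A_i=B_j$ is affine, or $A_i$ and $B_j$ centralise each other.

Suppose that $A_i=B_j=Q$ is affine for some $i,j$. Then every $A_k$ and every $B_k$ equals $Q$ or centralises it. By (W2), $Q\subseteq P_1\subseteq Q\times Z(Q)$. Irreducibility gives $P_1=Q$, as required.

Otherwise every $A_i$ centralises every $B_j$. Let $A$ be the smallest parabolic subgroup containing all $A_i$. By (W2), $A\subseteq Z(B_j)$ for all $j$. Let $Q$ be the irreducible factor of $A$ containing $A_1$. Then $A\subseteq Q\times Z(Q)$ and $B_j\subseteq Z(Q)$, so again $P_1=Q$. But now $B_1\subseteq Q\cap Z(Q)=\{1\}$, a contradiction.
\end{proof}

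\section{Buildings}\label{sec:build}

\subsection{Definitions}

Let $\Delta$ be a building of type $(W,S)$ with Weyl distance $\delta$. We identify $\Delta$ with its Davis realisation, a complete $\mathrm{CAT}(0)$ space \cite[Theorem~12.66]{AB}. As in $\Sigma$, a chamber $c$ is identified with the centre of $|c|$, and $\Res(x)=\{c\mid x\in|c|\}$. For a chamber $o$, the map $\delta(o,\cdot)$ extends, chamber by chamber, to a $1$-Lipschitz map $\Delta\to\Sigma$.

A \textit{chart} is a map $\phi$ from $W$ to the chambers of $\Delta$ with $\delta(\phi(u),\phi(w))=u^{-1}w$. It extends to an isometry of $\Sigma$ onto an apartment. By \cite[Theorem~5.73]{AB}:
\begin{enumerate}
\item[(X)] Every map from a subset of $W$ to the chambers of $\Delta$ which preserves Weyl distance extends to a chart.
\end{enumerate}

\begin{lemma}\label{lem:ray}
Let $\fr$ be a ray in $\Delta$, let $c_0\in\Res(\fr(0))$, and let $c_n$ be the projection of $c_0$ onto $\Res(\fr(n))$. Then $c_0,c_1,\ldots$ lie in this order on a minimal gallery. In particular $\fr=\psi\circ\gamma$ for some chart $\psi$ and some ray $\gamma$ in $\Sigma$.
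\end{lemma}

\begin{proof}
Let $n\leq m$. An apartment containing $c_0$ and $c_m$ contains $\fr([0,m])$, and hence $c_n$. A half-space of this apartment containing $c_0$ and $c_m$ contains $\fr(n)$, and hence $c_n$ by (P). So $c_n$ lies on a minimal gallery from $c_0$ to $c_m$. The last statement follows from (X) and the convexity of apartments.
\end{proof}

\subsection{Weyl Busemann functions}

A \textit{centre} $\xi$ consists of a chart $\phi_\xi$ and an orientation of $\Sigma$. Centres describe the points of the minimal combinatorial bordification of Caprace and L\'ecureux \cite{CL}. We say that a statement holds for \textit{deep} $e\in W$ if it holds for all chambers $e$ in some finite intersection of positive half-spaces. A chart is \textit{adapted} if it agrees with $\phi_\xi$ at deep chambers.

\begin{lemma}\label{lem:switch}
Let $\phi$ be a chart, let $c$ be $s$-adjacent to $\phi(w)$, and let $H$ be the wall between $w$ and $ws$. There is a chart which agrees with $\phi$ on $H^+$ and has $c$ in its image.
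\end{lemma}

\begin{proof}
Let $u$ be the element of $\{w,ws\}$ in $H^+$. We may assume that $c\neq\phi(u)$. For chambers $y\in H^+$ we have $\ell(y^{-1}us)>\ell(y^{-1}u)$, so $\delta(\phi(y),c)=y^{-1}us$. Apply (X) to the map which equals $\phi$ on $H^+$ and sends $us$ to $c$.
\end{proof}

By induction along galleries, every point of $\Delta$ lies in the image of an adapted chart. If $\phi$ is adapted and $p\in\Sigma$, then $e\,\delta(\phi_\xi(e),\phi(p))=p$ for deep $e$. This justifies the following definition.

\begin{defn}
The \textit{Weyl Busemann function} $h_\xi:\Delta\to\Sigma$ is given by
$$
h_\xi(x)=e\,\delta\bigl(\phi_\xi(e),x\bigr)\qquad\text{for deep }e.
$$
It is $1$-Lipschitz, and $h_\xi\circ\phi$ is the identity for every adapted chart $\phi$.
\end{defn}

\begin{example}\label{ex:centres}
If $\phi_\xi(1)=o$ and the positive half-spaces are those containing $1$, then $h_\xi=\delta(o,\cdot)$. If $\Delta$ is affine and the positive half-spaces are those containing a subsector of a sector $\fs$, then $h_\xi$ is the vector Busemann function $\bh_\fs$ of \cite{PW}, up to an element of the extended affine Weyl group.
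\end{example}

\begin{lemma}\label{lem:charts}
Let $\phi$ be adapted, let $x\in\phi(\Sigma)$, and let $y\in\Delta$. There is an adapted chart $\phi'$ with $y\in\phi'(\Sigma)$ which agrees with $\phi$ on
$$
\bigcap\bigl\{H^+\bigm| d(h_\xi(x),H)\leq C(d(x,y)+1)\bigr\}.
$$
\end{lemma}

\begin{proof}
Join a chamber of $\Res(x)\cap\phi(W)$ to a chamber of $\Res(y)$ by a gallery of length at most $C(d(x,y)+1)$. Apply Lemma~\ref{lem:switch} at each step. Every wall used is adjacent to the image under $h_\xi$ of a chamber of this gallery.
\end{proof}

\section{Regular sequences in buildings}\label{sec:main}

\begin{defn}
Let $\gamma$ be a ray in $\Sigma$. A \textit{$\gamma$-ray} in $\Delta$ is a ray $\psi\circ\gamma$, where $\psi$ is a chart. A \textit{gauge} is a concave function $f:[0,\infty)\to[1,\infty)$ with $f(t)=o(t)$.
\end{defn}

By Lemma~\ref{lem:ray}, every ray of $\Delta$ is a $\gamma$-ray for some $\gamma$. If $f$ is a gauge then $f$ is nondecreasing, $f(t)/t$ is nonincreasing, and $f(n+1)-f(n)\to0$.

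\begin{thm}\label{thm:main}
Let $\Delta$ be any building of type $(W,S)$, with $S$ finite. Fix a chamber $o$, a centre $\xi$, a ray $\gamma$ in $\Sigma$, and a gauge $f$. For a sequence $(x_n)_{n\geq0}$ in $\Delta$, the following are equivalent.
\begin{enumerate}
\item[\rm (1)] $d(x_n,\fr(n))=O(f(n))$ for some $\gamma$-ray $\fr$.
\item[\rm (2)] $d(x_n,x_{n+1})=O(f(n))$, and $d(h_\xi(x_n),w\gamma(n))=O(f(n))$ for some $w\in W$.
\item[\rm (3)] $d(x_n,x_{n+1})=O(f(n))$, and $d(\delta(o,x_n),w\gamma(n))=O(f(n))$ for some $w\in W$.
\end{enumerate}
If both distances in {\rm (2)}, or both in {\rm (3)}, are at most $f(n)$ for large $n$, then $\fr$ can be chosen with
\begin{equation}\label{eq:quant}
d\bigl(x_n,\fr(n)\bigr)\leq Cf(n)+O(1),
\end{equation}
where $C$ depends only on $(W,S)$.
\end{thm}

By Example~\ref{ex:centres}, (3) is condition (2) for a particular centre. So it suffices to prove that (1) and (2) are equivalent for every centre.

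\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm (1)}\,$\Rightarrow$\,{\rm (2)}]
The bound on the steps follows from the triangle inequality. Write $\fr=\psi\circ\gamma$, and apply Lemma~\ref{lem:ray} with $c_0\in\psi(W)$. Then all $c_n$ lie in $\psi(W)$. Joining consecutive ones gives a minimal gallery $\psi(u_0),\psi(u_1),\ldots$, with $u_i=u_{i-1}s_i$ say.

Put $w_i=h_\xi(\psi(u_i))$. On any finite part of the gallery, $h_\xi=e\,\delta(\phi_\xi(e),\cdot)$ for a single $e$. By the building axioms, the elements $e^{-1}w_i$ satisfy the hypothesis of (W4) on this part. Hence $w_i=w_{i-1}s_i$ with at most $N'$ exceptions in the whole gallery. From the last exception onwards we have $w_i=wu_i$ for a fixed $w$. As $\fr(n)\in|c_n|$, it follows that $h_\xi(\fr(n))=w\gamma(n)$ for large $n$. Since $h_\xi$ is $1$-Lipschitz, (2) holds.
\end{proof}

For the converse we need the gallery described in the introduction.

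\begin{prop}\label{prop:guide}
Fix an orientation of $\Sigma$, a ray $\gamma$ and a gauge $f$. There are $n_0$ and chambers $z_n$, $n\geq n_0$, such that:
\begin{enumerate}
\item[\rm (a)] $d(z_n,\gamma(n))\leq Cf(n)+O(1)$;
\item[\rm (b)] $z_n\in H^+$ for every wall $H$ with $d(\gamma(n),H)\leq f(n)$;
\item[\rm (c)] each wall separates $z_n$ from $z_{n+1}$ for at most one $n$.
\end{enumerate}
\end{prop}

\begin{proof}
We may replace $\gamma$ by a parallel ray if we add a constant to $f$. So assume that $\gamma=\gamma_v$, with $v$, $J$ and $P$ as in Proposition~\ref{prop:split}. Put $g=f+D$ and $b_H(t)=d(\gamma(t),H^+)$. By Lemma~\ref{lem:escape} we can choose $n_0\geq1$ with
\begin{equation}\label{eq:noE}
b_H(k)>g(k)\qquad\text{for all $H\in\cE(v)$ and $k\geq n_0$}.
\end{equation}

We shall choose $z_n\in vW_J$. If $H$ does not belong to $P$, then either $vW_J\subseteq H^+$ or $H\in\cE(v)$. So (b) and (c) are automatic for such walls. The subcomplex spanned by $vW_J$ contains $\gamma$ and is a metric product of irreducible Davis complexes. Each wall belonging to $P$ comes from one factor, and the distances from $\gamma(t)$ to this wall and its half-spaces can be computed in that factor. Each component of $\gamma$ is a ray. Each factor inherits an orientation, as one sees by projecting chambers onto $vW_J$.

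It is therefore enough to construct the component of $z_n$ in each factor. We work in one factor and keep the same notation. By Proposition~\ref{prop:split} there are three cases.

In the first two, let $Y_n$ be the set of chambers within distance $g(n)$ of $\gamma(n)$. It is nonempty. If $d(\gamma(n),H)\leq f(n)$ then $H^+$ meets $Y_n$, so every lower bound of $Y_n$ satisfies (b). Conversely, if $H^+$ meets $Y_k$ with $k\geq n_0$, then $b_H(k)\leq g(k)$, and $H\notin\cE(v)$ by (\ref{eq:noE}).

\smallskip
\noindent\textit{Case 1: the factor contains no wall of $\cB(v)$.} If $H^+$ meets $Y_k$ with $n_0\leq k\leq n$, then $H$ is near. So $b_H$ is nonincreasing, and $b_H(n)\leq g(k)\leq g(n)$. By Lemma~\ref{lem:meet},
$$
z_n=\bigwedge\bigl(Y_{n_0}\cup\cdots\cup Y_n\bigr)
$$
exists and satisfies (a). We have $z_{n+1}\preceq z_n$, which gives (c).

\smallskip
\noindent\textit{Case 2: the factor contains no wall of $\cA(v)$.} If $H^+$ meets $Y_k$ with $k\geq n\geq n_0$, then $v\in H^+$, so $b_H(0)=0$. Convexity of $b_H$ and concavity of $g$ give $b_H(n)\leq\frac nk\,g(k)\leq g(n)$. By Lemma~\ref{lem:meet},
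$$
z_n=\bigwedge\bigl(Y_n\cup Y_{n+1}\cup\cdots\bigr)
$$
exists and satisfies (a). We have $z_n\preceq z_{n+1}$, which gives (c).

\smallskip
\noindent\textit{Case 3: the factor is affine.} Write $\gamma(t)=v+t\mu$, and let $\Phi$ be the finite set of unit normals to walls. By consistency there are chambers $e_k$ such that each positive half-space contains all but finitely many of them. For $\alpha\in\Phi$, either $\langle\alpha,e_k\rangle\to+\infty$, or $\langle\alpha,e_k\rangle\to-\infty$, or $e_k$ eventually stays between two consecutive walls normal to $\alpha$. This partitions $\Phi$ into $\Phi_+$, $\Phi_-$ and $\Phi_0$. Fix $e=e_k$ with $k$ so large that $e$ lies in every positive half-space with normal in $\Phi_0$.

The orthogonal projection of $e_k$ to $\Phi_0^\perp$ is at bounded distance from $e_k$. For large $k$ it is therefore a vector $\nu_0$ which is positive on $\Phi_+$, negative on $\Phi_-$, and zero on $\Phi_0$. For small $\eps>0$ the vector $\nu=\nu_0-\eps\mu$ satisfies
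$$
\langle\alpha,\nu\rangle>0\quad(\alpha\in\Phi_+),\qquad
\operatorname{sign}\langle\alpha,\nu\rangle=-\operatorname{sign}\langle\alpha,\mu\rangle\quad(\alpha\in\Phi_0).
$$
There are finitely many sign patterns on $\Phi$. Replacing $\nu$ by a vector with the same signs, we may thus assume that $\|\nu\|\leq C$ and that every nonzero $|\langle\alpha,\nu\rangle|$ is at least~$1$. Put
$$
p_n=q+n\mu+\bigl(f(n)+d(v,e)+D\bigr)\nu,
$$
where $q\in|e|$ is chosen, outside countably many hyperplanes, so that no $p_n$ lies on a wall. Let $z_n$ be the chamber with $p_n\in|z_n|$. Then (a) is clear. We have $p_{n+1}-p_n=\mu+\eps_n\nu$ with $0\leq\eps_n\to0$. So each sequence $\langle\alpha,p_n\rangle$ is eventually monotone, and (c) holds after increasing $n_0$.

For (b), let $d(\gamma(n),H)\leq f(n)$, and let $\alpha$ be the inner normal of $H^+$. Then $\alpha\notin\Phi_-$. If $\alpha\in\Phi_0$ then $e\in H^+$, so $\langle\alpha,\gamma(n)\rangle\leq\langle\alpha,e\rangle+f(n)$. For $n_0$ large this forces $\langle\alpha,\mu\rangle\leq0$. Two possibilities remain. If $\langle\alpha,\nu\rangle\geq1$, then $\langle\alpha,p_n-\gamma(n)\rangle\geq f(n)$, so $p_n\in H^+$. Otherwise $\alpha\in\Phi_0$ and $\langle\alpha,\mu\rangle=\langle\alpha,\nu\rangle=0$, and $p_n\in H^+$ because $q\in H^+$.
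\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm (2)}\,$\Rightarrow$\,{\rm (1)} and {\rm (\ref{eq:quant})}]
The $w\gamma$-rays are the same as the $\gamma$-rays, so assume $w=1$. After scaling $f$, assume that both distances in (2) are at most $f(n)$ for large $n$.

By Lemma~\ref{lem:charts} we can choose adapted charts $\phi_n$ inductively, with $x_n\in\phi_n(\Sigma)$, such that for large $n$
$$
\phi_{n+1}=\phi_n\quad\text{on}\quad\bigcap\bigl\{H^+\bigm| d(\gamma(n),H)\leq C_1f(n)\bigr\}.
$$
Take chambers $z_n$ from Proposition~\ref{prop:guide} for the gauge $C_1f$, and consider only large $n$. By (b) we may put
$$
y_n=\phi_n(z_n)=\phi_{n+1}(z_n).
$$
Computing in the chart $\phi_{n+1}$ gives $\delta(y_n,y_{n+1})=z_n^{-1}z_{n+1}$. By (c), lengths add in every product of consecutive elements $z_n^{-1}z_{n+1}$. Hence $\delta(y_n,y_m)=z_n^{-1}z_m$ for $n\leq m$. By (X) there is a single chart $\psi$ with $\psi(z_n)=y_n$ for all large $n$.

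Put $\fr=\psi\circ\gamma$. Since $x_n=\phi_n(h_\xi(x_n))$, property (a) gives
$$
d\bigl(x_n,\fr(n)\bigr)\leq d(x_n,y_n)+d\bigl(y_n,\fr(n)\bigr)
=d\bigl(h_\xi(x_n),z_n\bigr)+d\bigl(z_n,\gamma(n)\bigr)\leq Cf(n)+O(1).
$$
\end{proof}

\begin{cor}\label{cor:little}
Let $f:[0,\infty)\to[1,\infty)$ be concave and unbounded. Then conditions {\rm (1)--(3)} remain equivalent with $o(f(n))$ in place of $O(f(n))$. In particular, a sequence $(x_n)$ in any building of finite rank is regular if and only if $d(x_n,x_{n+1})=o(n)$ and $(h_\xi(x_n))$ is regular in $\Sigma$.
\end{cor}

\begin{proof}
Suppose that one of the conditions holds, with errors at most $\eps_n=o(f(n))$. For each $k\geq1$ choose $b_k\geq1$ with $\eps_n\leq f(n)/k+b_k$ for all $n$. Then $g=\inf_k(f/k+b_k)$ is a gauge with $\eps_n\leq g(n)=o(f(n))$. Apply Theorem~\ref{thm:main} to $g$. For the last statement take $f(t)=1+t$.
\end{proof}

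\begin{remark}
Let $\Delta$ be irreducible affine, with finite Weyl group $W_0$, and let $\gamma(t)=t\lambda$. The vector distance from the base vertex to $x$ is the dominant element of $W_0\delta(o,x)$. A sequence with steps $o(n)$ which stays within $o(n)$ of the finite set $nW_0\lambda$ eventually follows a single sequence $n\mu$ with $\mu\in W_0\lambda$. So in this case Corollary~\ref{cor:little}, with $f(t)=1+t$, is \cite[Theorem~3.2]{PW}.
\end{remark}

\subsection{Sharpness of the error terms}

Since Theorem~\ref{thm:main} is an equivalence, the order of the error cannot be improved in either direction. The class of gauges cannot be enlarged either.

\begin{thm}\label{thm:sharp}
Let $f:\{1,2,\ldots\}\to[1,\infty)$ satisfy $f(n)=o(n)$. Conditions {\rm (1)--(3)} of Theorem~\ref{thm:main} are equivalent for all buildings, centres, rays and sequences if and only if $f$ lies between two positive constant multiples of a gauge.
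\end{thm}

\begin{proof}
Sufficiency is Theorem~\ref{thm:main}. For necessity we show that there is $K$ with
\begin{equation}\label{eq:quasi}
f(n)\leq Kf(m)\quad\text{and}\quad f(m)/m\leq Kf(n)/n\qquad\text{for all }n\leq m.
\end{equation}
Then $g(t)=\inf_nf(n)(1+t/n)$ is a gauge with $f/K\leq g\leq2f$ on the positive integers. Let $T$ be the trivalent tree with unit edges, regarded as a building of type $D_\infty$.

Suppose that the first inequality fails for every $K$. As $f\geq1$, there are $n_1<m_1<n_2<m_2<\cdots$ with $f(n_k)$ increasing and $f(n_k)/f(m_k)\to\infty$. Let $\xi$ be given by an end of $T$, and let $x_n=x_0$ be a fixed branch point for $n\leq n_1$. For $n_k<n\leq n_{k+1}$ let $x_n=y_k$, where
$$
h_\xi(y_k)=h_\xi(x_0)\qquad\text{and}\qquad d(x_0,y_k)=2\lceil f(n_k)\rceil.
$$
The steps are $O(f(n))$, so (2) holds with $\gamma$ constant. But (1) fails along the times $m_k$.

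Now suppose that the second inequality fails for every $K$. There are $n_k<m_k$ such that, with $b_k=\lceil f(m_k)\rceil$,
\begin{equation}\label{eq:bad}
\frac{b_kn_k}{m_kf(n_k)}\to\infty.
\end{equation}
Then $n_k\to\infty$ and $b_k/m_k\to0$. We may assume that $b_k\leq m_k/2$ and $n_{k+1}\geq2(m_k+2)$.

Let $\Delta$ be the building of type $(D_\infty\times D_\infty)*\langle z\rangle$, with $z^2=1$, having three chambers in each panel. It consists of copies of $T\times T$ joined in a tree-like way by the $z$-panels, which are attached at cut points. Define a unit speed ray $\fr$ from $c_1=o$ as follows, with $t_1=0$. At time $t_k$ it is at a chamber $c_k$. It runs straight through the copy of $T\times T$ containing $c_k$, to a chamber whose two coordinates are at distances $a_k$ and $b_k$ from those of $c_k$. It then moves to a $z$-adjacent chamber $c_{k+1}$. Here $a_k\geq0$ is the least integer with
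$$
t_k':=t_k+\sqrt{a_k^2+b_k^2}\geq m_k,
$$
and $t_{k+1}=t_k'+1$. By induction, $t_k\leq n_k/2$ and $t_k'<m_k+1$.

Let $\fr_k$ be obtained from $\fr|_{[t_k,t_k']}$ by letting the second coordinate take the other branch at its first branch point. Since $c_k$ is the projection of $o$ onto this copy of $T\times T$, we have $\delta(o,\fr_k(t))=\delta(o,\fr(t))$. Moreover
$$
d\bigl(\fr_k(t),\fr(t)\bigr)=\max\Bigl\{0,\;2b_k\frac{t-t_k}{t_k'-t_k}-1\Bigr\}\leq\frac{2b_k}{m_k}\,t.
$$
Put $x_n=\fr_k(n)$ for $t_k\leq n\leq m_k$, and $x_n=\fr(n)$ for all other $n$. The steps are at most $1$, except that $d(x_{m_k},x_{m_k+1})\leq2b_k+1$. So (3) holds for the ray $\gamma=\delta(o,\fr(\cdot))$.

Since $d(x_n,\fr(n))=o(n)$, convexity shows that a ray as in (1) would be parallel to $\fr$. This would give $d(x_n,\fr(n))=O(f(n))$. But $d(x_{n_k},\fr(n_k))\geq b_kn_k/(2m_k)-1$, contradicting (\ref{eq:bad}).
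\end{proof}

One might also hope that the term $O(1)$ in (\ref{eq:quant}) is bounded in terms of $\Delta$ and $f$. This is false.

\begin{prop}\label{prop:nonuniform}
There is a locally finite building with the following property. For every large integer $L$ there are a chamber $o$, a ray $\gamma$ in $\Sigma$, and a sequence with $d(x_n,x_{n+1})\leq3$ and $\delta(o,x_n)=\gamma(n)$ for all $n$, such that $\sup_nd(x_n,\fr(n))\geq\frac14L^{1/3}$ for every ray $\fr$.
\end{prop}

\begin{proof}
Let $W$ be the right-angled Coxeter group generated by infinite dihedral groups $W_1,\ldots,W_4$ and an involution $z$, where $W_i$ commutes with $W_{i+1}$ for $i=1,2,3$, and $z$ commutes with $W_2$ and $W_3$. Choose a half-line from $1$ in each $W_i$, and let $Q_{12},Q_{23},Q_{34}$ be the quadrants they span in the cube complex $\Sigma$. The subcomplexes
$$
Q_{12}\cup Q_{23}\cup Q_{34}\qquad\text{and}\qquad Z=Q_{12}\cup\bigl(Q_{23}\times[0,1]\bigr)\cup zQ_{34}
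$$
are convex, since they are connected and their vertex links are full subcomplexes of those in $\Sigma$. Here $[0,1]$ parametrises the edge from $1$ to $z$. In the first subcomplex the diagonals of $Q_{12}$ and $Q_{34}$ meet at angle $\pi$, so they form a geodesic line.

Take the building of type $W$ with three chambers in each panel, and identify $\Sigma$ with an apartment. Let $o$ be the third chamber of the panel containing $1$ and $z$. Let $x_n=(L-n,L-n)\in Q_{12}$ for $n\leq L$, and $x_n=(n-L,n-L)\in zQ_{34}$ for $n>L$. The map $\delta(o,\cdot)$ sends these two quadrants to $zQ_{12}$ and $zQ_{34}$. So $\delta(o,x_n)=\gamma(n)$ for a ray $\gamma$ of speed $\sqrt2$, and the steps are at most $1+\sqrt2$.

Let $s\in(0,L)$ solve $1+2/s^2=L^2/(L-s)^2$. Then $s\sim L^{1/3}$. Consider the path $\fr_0$ of speed $\sqrt2$ in $Z$ which runs from $x_0$ to the point $(s,0,0)$ of $Q_{23}\times[0,1]$, then to $(0,\sqrt{s^2+1},1)$, and then parallel to the diagonal of $zQ_{34}$. At each of the two gluing lines, the incoming and outgoing unit directions have the same component along the line, because
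$$
\frac{L-s}{\sqrt{L^2+(L-s)^2}}=\frac{s}{\sqrt{2s^2+2}}\qquad\text{and}\qquad\frac{\sqrt{s^2+1}}{\sqrt{2s^2+2}}=\frac1{\sqrt2}.
$$
So $\fr_0$ is a local geodesic, and hence a ray. It stays at distance at least $s/\sqrt2$ from $x_L$. If $d(x_n,\fr(n))\leq M$ for all $n$, then $\fr$ is parallel to $\fr_0$, and $d(\fr(t),\fr_0(t))\leq M$ by convexity. Thus $2M\geq s/\sqrt2$.
\end{proof}

\subsection{Non-discrete affine buildings}

Let $X$ be a Euclidean building in the sense of Kleiner and Leeb \cite{KL}, possibly reducible or non-discrete. Let $E$ be its model space, $W_0$ its finite Weyl group, and $E^+$ the closed dominant cone. The vector distance $\bd(x,y)\in E^+$ is the dominant representative of $y-x$, computed in any apartment containing both points. A \textit{$\lambda$-ray} is a ray with $\bd(\fr(s),\fr(t))=(t-s)\lambda$ for $s\leq t$.

Fix a chamber $\omega$ at infinity, and let $\bh:X\to E$ be the retraction centred at $\omega$, in coordinates in which $\omega$ corresponds to $E^+$. An \textit{$\omega$-apartment} is an apartment with $\omega$ in its boundary. We use the following standard facts \cite{KL,Parreau,Rousseau}.
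\begin{enumerate}
\item[(E1)] The map $\bd$ is $1$-Lipschitz in each variable. The map $\bh$ is $1$-Lipschitz, and preserves vector distance on each $\omega$-apartment.
\item[(E2)] Every segment is a finite union of subsegments lying in $\omega$-apartments. Every ray is parallel to a ray in an $\omega$-apartment.
\item[(E3)] Two segments from a common point, whose vector distances are positive multiples of $\lambda\neq0$, either share an initial subsegment or make an angle of at least $\theta(\lambda)>0$.
\end{enumerate}

\begin{thm}\label{thm:nondiscrete}
Let $o\in X$, let $\lambda\in E^+$, and let $f$ be a gauge. For a sequence $(x_n)_{n\geq0}$ in $X$, the following are equivalent.
\begin{enumerate}
\item[\rm (1)] $d(x_n,\fr(n))=O(f(n))$ for some $\lambda$-ray $\fr$.
\item[\rm (2)] $d(x_n,x_{n+1})=O(f(n))$, and $\bh(x_n)=n\mu+O(f(n))$ for some $\mu\in W_0\lambda$.
\item[\rm (3)] $d(x_n,x_{n+1})=O(f(n))$, and $\bd(o,x_n)=n\lambda+O(f(n))$.
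\end{enumerate}
The same holds with $o(f(n))$, for $f$ as in Corollary~\ref{cor:little}.
\end{thm}

\begin{proof}
The implication (1)\,$\Rightarrow$\,(2) follows from (E1) and the second part of (E2).

(2)\,$\Rightarrow$\,(3). For $p\in\bh(x)+E^+$, let $x[p]$ be the point with $\bh$-value $p$ in the sector from $x$ to $\omega$. This sector lies in every $\omega$-apartment containing $x$. So (E2) shows that $x[p]=x'[p]$ whenever $p\in\bh(y)+E^+$ for all $y\in[x,x']$.

Assume that both errors in (2) are at most $f(n)$, and fix $\nu$ such that $E^+$ contains the unit ball around $\nu$. Fix $m$. For $0\leq n\leq m$ put
$$
p_n=n\mu+2f(m)\nu\qquad\text{and}\qquad y_n=x_n[p_n]=x_{n+1}[p_n].
$$
Both $y_n$ and $y_{n+1}$ lie in the sector based at $x_{n+1}$, so $\bd(y_n,y_{n+1})=\lambda$. Also $d(y_0,y_m)\geq\|p_m-p_0\|=m\|\lambda\|$. Hence the $y_n$ lie in order on a geodesic, and $\bd(y_0,y_m)=m\lambda$. Moreover $d(x_n,y_n)\leq(2\|\nu\|+1)f(m)$ for all $n\leq m$. Now (E1) gives $\bd(o,x_m)=m\lambda+O(f(m))$.

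(3)\,$\Rightarrow$\,(1). Here we follow \cite{PW} and keep track of the errors. The case $\lambda=0$ is trivial. Otherwise choose $y_n$, in an apartment containing $o$ and $x_n$, with $\bd(o,y_n)=n\lambda$ and $d(x_n,y_n)=O(f(n))$. Let $\fr_n:[0,n]\to X$ be the geodesic from $o$ to $y_n$, and let $t_n\leq n$ be the last time at which $\fr_n$ and $\fr_{n+1}$ agree. By (E3) and $\mathrm{CAT}(0)$ comparison,
$$
2(n-t_n)\|\lambda\|\sin\bigl(\theta(\lambda)/2\bigr)\leq d\bigl(\fr_n(n),\fr_{n+1}(n)\bigr)=O(f(n)).
$$
So $t_n\geq n-Kf(n)$ for some $K$. This lower bound is eventually increasing and tends to infinity. Thus the $\fr_n$ stabilise to a $\lambda$-ray $\fr$, which for large $n$ agrees with $\fr_n$ on $[0,n-Kf(n)]$. Therefore $d(y_n,\fr(n))\leq2K\|\lambda\|f(n)$ for large $n$.

The last statement follows as in Corollary~\ref{cor:little}.
\end{proof}

\section{Applications}\label{sec:app}

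\subsection{Random walks on buildings of arbitrary type}

By \cite[Theorem~2.1]{KM}, if $(g_n)$ is an ergodic stationary sequence of isometries of a complete $\mathrm{CAT}(0)$ space with $\mathbb{E}\,d(o,g_1o)<\infty$, then $(g_1\cdots g_no)$ is almost surely regular. Applying this in $\Delta$, and using Lemma~\ref{lem:ray} and Corollary~\ref{cor:little}, we obtain an analogue of \cite[Theorem~4.1]{PW} in every type.

\begin{cor}
Let $(g_n)$ be such a sequence of automorphisms of a locally finite building $\Delta$. Almost surely there is a ray $\gamma$ in $\Sigma$ such that, for every centre $\xi$,
$$
d\bigl(h_\xi(g_1\cdots g_no),\,w_\xi\gamma(n)\bigr)=o(n)\qquad\text{for some }w_\xi\in W.
$$
\end{cor}

The opposite implication gives regularity when no group acts on $\Delta$.

\begin{thm}\label{thm:walk}
Let $\Delta$ be any building of finite rank, let $\xi$ be a centre, and let $(X_n)$ be a random sequence of chambers. Suppose that the increments $h_\xi(X_n)^{-1}h_\xi(X_{n+1})\in W$ are stationary and ergodic, and that the $d(X_n,X_{n+1})$ are identically distributed with finite mean. Then $(X_n)$ is almost surely regular.
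\end{thm}

\begin{proof}
The increments have finite first moment because $h_\xi$ is $1$-Lipschitz. By \cite{KM}, applied to $W$ acting on $\Sigma$, the sequence $(h_\xi(X_n))$ is almost surely regular. The Borel--Cantelli Lemma gives $d(X_n,X_{n+1})=o(n)$ almost surely. Apply Corollary~\ref{cor:little}.
\end{proof}

For example, choose independent identically distributed generators $s_n\in S$, and let $X_n$ be a chamber $s_n$-adjacent to $X_{n-1}$ with $h_\xi(X_n)=h_\xi(X_{n-1})s_n$. One exists in every adapted chart containing $X_{n-1}$. Theorem~\ref{thm:walk} applies whatever rule is used to choose among these chambers.

\subsection{Tracking rates for semi-isotropic random walks}

The hypotheses of the next theorem hold for the semi-isotropic walks of \cite[Proposition~4.6]{PW}, by the proof of that proposition, whenever the step length has a finite $p$th moment. For these walks \cite[Theorem~4.7]{PW} gives the error $o(n)$.

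\begin{thm}
Let $(X_n)$ be a random sequence in a Euclidean building. Suppose that the increments $\bh(X_{n+1})-\bh(X_n)$ are independent and identically distributed with mean $\mu\in W_0\lambda$, where $\lambda\in E^+$. Suppose also that the $d(X_n,X_{n+1})$ are identically distributed with finite $p$th moment, where $1\leq p\leq2$. Then almost surely there is a $\lambda$-ray $\fr$ with
$$
d\bigl(X_n,\fr(n)\bigr)=
\begin{cases}
o(n^{1/p})&\text{if }p<2,\\
O\bigl(\sqrt{n\log\log n}\,\bigr)&\text{if }p=2.
\end{cases}
$$
If $p=2$ and the increments are not deterministic, then almost surely no ray achieves the error $o(\sqrt{n\log\log n}\,)$.
\end{thm}

\begin{proof}
The Borel--Cantelli Lemma gives $d(X_n,X_{n+1})=o(n^{1/p})$ almost surely. The increments of $\bh(X_n)$ have finite $p$th moment by (E1). So $\bh(X_n)-n\mu$ satisfies the stated bound, by the Marcinkiewicz--Zygmund law if $p<2$ and by the law of the iterated logarithm if $p=2$. Now apply (2)\,$\Rightarrow$\,(1) of Theorem~\ref{thm:nondiscrete}.

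If some ray achieved $o(\sqrt{n\log\log n}\,)$, then (1)\,$\Rightarrow$\,(2) and the law of large numbers would give the same bound for $\bh(X_n)-n\mu$. For increments of nonzero variance this contradicts the law of the iterated logarithm.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} P.~Abramenko and K.~Brown, \textit{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \textit{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BH} M.~Bridson and A.~Haefliger, \textit{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{CL} P.-E.~Caprace and J.~L\'ecureux, \textit{Combinatorial and group-theoretic compactifications of buildings}, Ann. Inst. Fourier 61 (2011), 619--672.

\bibitem{CM} P.-E.~Caprace and T.~Marquis, \textit{Open subgroups of locally compact Kac--Moody groups}, Math. Z. 274 (2013), 291--313. Numbering as in arXiv:1108.4934.

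\bibitem{CH} X.~Chen and H.~Hu, \textit{Boundedness of Lusztig's $a$-function for Coxeter groups of finite rank}, arXiv:2503.06432, version of September 2025.

\bibitem{Davis} M.~Davis, \textit{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

\bibitem{DS} J.~Dymara and T.~Schick, \textit{Buildings have finite asymptotic dimension}, Russ. J. Math. Phys. 16 (2009), 409--412.

\bibitem{GMP} L.~Gilch, S.~M\"uller and J.~Parkinson, \textit{Limit theorems for random walks on Fuchsian buildings and Kac--Moody groups}, Groups Geom. Dyn. 12 (2018), 1069--1121.

\bibitem{Hoffman} A.~Hoffman, \textit{On approximate solutions of systems of linear inequalities}, J. Res. Nat. Bur. Standards 49 (1952), 263--265.

\bibitem{K} V.~Kaimanovich, \textit{Lyapunov exponents, symmetric spaces and a multiplicative ergodic theorem for semisimple Lie groups}, J. Soviet Math. 47 (1989), 2387--2398.

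\bibitem{KLP} M.~Kapovich, B.~Leeb and J.~Porti, \textit{A Morse Lemma for quasigeodesics in symmetric spaces and euclidean buildings}, Geom. Topol. 22 (2018), 3827--3923.

\bibitem{KM} A.~Karlsson and G.~Margulis, \textit{A multiplicative ergodic theorem and nonpositively curved spaces}, Comm. Math. Phys. 208 (1999), 107--123.

\bibitem{KL} B.~Kleiner and B.~Leeb, \textit{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES 86 (1997), 115--197.

\bibitem{LS} U.~Lang and T.~Schlichenmaier, \textit{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. 2005, 3625--3655.

\bibitem{NR} G.~Niblo and L.~Reeves, \textit{Coxeter groups act on $\mathrm{CAT}(0)$ cube complexes}, J. Group Theory 6 (2003), 399--413.

\bibitem{PW} J.~Parkinson and W.~Woess, \textit{Regular sequences and random walks in affine buildings}, Ann. Inst. Fourier 65 (2015), 675--707. Numbering as in arXiv:1308.5120.

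\bibitem{Parreau} A.~Parreau, \textit{Immeubles affines: construction par les normes et \'etude des isom\'etries}, Contemp. Math. 262 (2000), 263--302.

\bibitem{Rousseau} G.~Rousseau, \textit{Euclidean buildings}, S\'eminaires et Congr\`es 18, Soc. Math. France, 2009, 77--116.

\bibitem{Wen} R.~Wen, \textit{Sublinearly Morseness in higher rank symmetric spaces}, arXiv:2504.12448.

\end{thebibliography}

\end{document}
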